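\documentclass[10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\aba}{\mathit{AbC}}
\newcommand{\perfpos}{\textsc{PerfPos}}
\newcommand{\prof}{\boldsymbol{\sigma}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\rev}{rev}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{Biased Splits and Paired Votes:\\ Short Proofs for Aggregation by Consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If only the first position of each vote carries information, why is plurality the scoring rule on which two random halves of the electorate agree most? That it is, for large electorates, is the difficult part of the main axiomatic theorem of Berker, Armstrong, Conitzer, and Shah on Aggregation by Consistency. We give a shorter proof of that theorem. One change of measure, which biases the random split until two given alternatives are tied in expectation, replaces the decomposition into binomials and all the entropy estimates. We also give a short proof of their theorem that deciding whether some scoring rule achieves perfect agreement on a given split is NP-complete. The reduction goes from 3SAT directly to complete rankings and uses a single two-voter gadget.
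\end{abstract}

\section{Introduction}

Imagine dividing an electorate into two groups by coin flips and running the same voting rule on each. Some rules will return nearly the same ranking twice, and others will not. \citet{BACS} turn this experiment into a method for choosing a rule, \emph{Aggregation by Consistency} ($\aba$), which selects the candidate rule with the least expected disagreement.

Their main axiomatic theorem describes how this choice responds to reversing, shuffling, and merging profiles. Nearly all the work goes into one assertion: once the positions below the first are shuffled, $\aba$ eventually picks plurality and nothing else. The assertion is delicate because all scoring rules give the same ranking on a shuffled profile, and their expected disagreements all vanish exponentially fast. The other long proof in their paper shows that the problem \perfpos{}, which asks for a scoring rule with no disagreement on a given split, is NP-complete. \emph{How much calculation do these two results need?}

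\medskip\noindent\textbf{This paper makes two contributions.}
\begin{enumerate}
\item We reprove the axiomatic theorem in full (Theorem~\ref{thm:axioms}). The original argument tabulates joint position counts, decomposes a score difference into weighted binomials, applies two-sided entropy bounds at perturbed and rounded thresholds, and differentiates the resulting exponent. Ours replaces these steps with a one-line identity and the de~Moivre--Laplace theorem. No exponent is computed.
\item We reprove the NP-completeness theorem (Theorem~\ref{thm:np}). The original reduction passes through partial rankings and uses five families of alternatives, eight score estimates, and eight cases. Ours has no intermediate problem and no filler alternatives, and it needs one estimate.
\end{enumerate}
Neither proof uses a result of \citet{BACS}. Their remaining theorem, on preserved axioms, already has a short proof and is not treated here.

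\section{Overview of the Proofs}

\paragraph{(1) Biasing the split.}
Fix alternatives $a$ and $b$, where $a$ has more first places. On one side of the split, let $X$ be the lead of $a$ over $b$ under plurality, and $Y$ its lead under another scoring rule. We want $Y<0$ to be more likely than $X\le0$. Bias the coins so that, on average, this side receives as many supporters of $b$ as of $a$. Shuffling then makes \emph{both} $X$ and $Y$ have mean zero, while the likelihood ratio of the fair split to the biased one is an increasing exponential in $X$ \emph{alone}. Under the biased coins there is a constant chance that $X$ is large and $Y$ is negative. Under the fair coins these splits therefore outweigh all splits with $X\le0$.

\paragraph{(2) Pairing the votes.}
Group the alternatives into pairs, and let every vote keep each pair adjacent. Two votes that differ by flipping all pairs but one add a chosen difference of consecutive scores to the lead within that pair, and add nothing to the lead within any other pair. We can thus prescribe these leads as linear forms, separately on the two sides. Agreement requires two forms to have the same sign, and such conditions express 3SAT directly.

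\section{Preliminaries and Aggregation by Consistency}

The model and the axioms are those of \citet{BACS}. A \emph{profile} $\prof=(\sigma_i)_{i\in N}$ lists one strict ranking of a set $A$ of $m\ge2$ alternatives for each voter. A \emph{social welfare function} (SWF) maps profiles to weak rankings. A \emph{rule picking rule} (RPR) $Z$ maps a set $F$ of SWFs and a profile $\prof$ to a subset $Z(F,\prof)\subseteq F$. It is \emph{anonymous} if renaming the voters never changes this subset.

\begin{defn}[Positional scoring rules]
Let $1=s_1\ge\dots\ge s_m=0$. Under the SWF $f_s$, each voter gives $s_j$ points to the alternative in position $j$, and alternatives are ranked by total points, with equal totals tied. The set of these rules is $F_S$. \emph{Plurality} $f_p$ has $p=(1,0,\dots,0)$ and \emph{veto} $f_v$ has $v=(1,\dots,1,0)$. The \emph{margin} of $a$ over $b$ in a set of votes is the number of points they give to $a$ minus the number they give to $b$.
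\end{defn}

\begin{defn}[Kendall-Tau distance with ties]
For weak rankings $r_1,r_2$, the distance $KT(r_1,r_2)$ is a sum over unordered pairs of alternatives. A pair contributes $1$ if the rankings order it strictly and oppositely, $\frac12$ if at least one of them ties it, and $0$ otherwise.
\end{defn}

\begin{defn}[Aggregation by Consistency]
Send each voter of $\prof$ to side 1 or side 2 by an independent fair coin, obtaining $\prof^{(1)}$ and $\prof^{(2)}$. On an empty side, all alternatives are tied. Then
\[
\aba(F,\prof)=\argmin_{f\in F}\ \mathbb{E}\big[KT\big(f(\prof^{(1)}),f(\prof^{(2)})\big)\big].
\]
\end{defn}

\paragraph{Standard facts.}
The proof of Theorem~\ref{thm:axioms} uses one outside result, the de~Moivre--Laplace theorem \citep[Ch.~VII]{Feller}: if $B_k$ is binomial with $k$ trials and fixed success probability $\theta\in(0,1)$, then the probability that $(B_k-k\theta)/\sqrt k$ lies in a fixed interval converges to the measure of that interval under the normal law with mean $0$ and variance $\theta(1-\theta)$. The proof of Theorem~\ref{thm:np} uses that 3SAT is NP-complete \citep{GJ} and that rational linear programs are solvable in polynomial time \citep{Khachiyan}.

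\section{Consistency Axioms for \emph{AbC}}

Write $\rev(\prof)$ for the profile in which every vote is reversed. Put $\rev(f_s)=f_{s'}$, where $s'_j=1-s_{m+1-j}$, and apply $\rev$ to sets of rules elementwise.

\begin{defn}[Reversal symmetry]
An RPR $Z$ is \emph{reversal symmetric} if $Z(F,\rev(\prof))=\rev(Z(F,\prof))$ for every profile $\prof$ and every $F\subseteq F_S$ with $\rev(F)=F$.
\end{defn}

The \emph{$k$-shuffling} of $\prof$ on positions $2,\dots,m$, denoted $\prof_k$, replaces each vote by $k\cdot m!$ votes with the same top alternative, among which all orders of the other alternatives occur equally often. Thus $\prof_k$ consists of $k$ copies of $\prof_1$.

\begin{defn}[Plurality-shuffling consistency]
An RPR $Z$ is \emph{plurality-shuffling consistent} if, for every finite $F\subseteq F_S$ containing $f_p$ and every $\prof$ for which $f_p(\prof)$ has no ties, $Z(F,\prof_k)=\{f_p\}$ for all sufficiently large $k$.
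\end{defn}

\begin{defn}[Welfare-maximizing RPRs]
An RPR $Z$ is \emph{welfare-maximizing} if there is a real-valued function $u$ with $Z(F,\prof)=\argmax_{f\in F}\sum_{i\in N}u(\sigma_i,f(\prof))$ for all $F$ and $\prof$.
\end{defn}

\begin{defn}[Union consistency]
Let $\prof+\prof'$ denote the union of two profiles with disjoint voter sets. An RPR $Z$ is \emph{union consistent} if $Z(F,\prof+\prof')=Z(F,\prof)\cap Z(F,\prof')$ whenever this intersection is nonempty.
\end{defn}

\begin{thm}[{\citealp[Section~5.1]{BACS}}]\label{thm:axioms}\leavevmode
\begin{enumerate}
\item[(1)] $\aba$ is reversal symmetric.
\item[(2)] No welfare-maximizing RPR is plurality-shuffling consistent, but $\aba$ is.
\item[(3)] Reversal symmetry, plurality-shuffling consistency, and union consistency cannot all hold for an anonymous RPR.
\end{enumerate}
\end{thm}

Appendix~\ref{app:axioms} gives the proof, with the two negative assertions established for every $m\ge3$. The new argument is Case~2 of Lemma~\ref{lem:pair}.

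\section{Computational Problem: \perfpos}

An instance of \perfpos{} consists of two profiles $\prof^{(1)}$ and $\prof^{(2)}$ of complete rankings of $A$, with equally many voters. The question is whether some $f_s\in F_S$ has $KT(f_s(\prof^{(1)}),f_s(\prof^{(2)}))=0$, that is, returns the same strict ranking on both.

\begin{thm}[{\citealp[Section~6]{BACS}}]\label{thm:np}
\perfpos{} is NP-complete.
\end{thm}

Appendix~\ref{app:np} gives the proof. Working with complete rankings throughout also avoids a small flaw in the arXiv version of the original argument. There, partial rankings are completed by a $1$-shuffling, which makes $m!$ copies of each vote and so is not polynomial as written. (Cyclic shifts of the shuffled positions would repair that step.)

\section{Additional Related Work}

\paragraph{The original proofs.}
The only earlier proofs of Theorems~\ref{thm:axioms} and~\ref{thm:np} known to us are those of \citet{BACS}, and all comparisons refer to their arXiv version. Propositions~\ref{prop:rev}, \ref{prop:welfare}, and~\ref{prop:union}, the reduction to one pair of alternatives, and Case~1 of Lemma~\ref{lem:pair} are condensed forms of their arguments. From their hardness proof we keep two ideas: truth values are stored in differences of consecutive scores, and each variable and each clause has its own pair of alternatives.

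\paragraph{Large deviations.}
Biasing the coins is an instance of exponential tilting, the classical method of \citet{Cramer}; see \citet{DZ}. \citet{Garg} use large deviation rates to compare scoring rules on independently sampled votes. What shortens the proof here is that on a shuffled profile the tilt that centers plurality centers every scoring rule, so the rules can be compared without finding their rates.

\paragraph{Hardness gadgets.}
\citet{Caragiannis} treat comparisons between pairs of alternatives as linear inequalities on the scoring vector in their hardness result for optimizing scoring rules. Using two votes that cancel except on one pair goes back to \citet{McGarvey}. Our condition for a variable says that one number lies between two others, as in the betweenness problem of \citet{Opatrny}.

\section{Conclusions and Future Work}

Both proofs work with the margin between two alternatives as a sum over voters, and neither needs a table of position counts. They do not determine the least $k$ from which $\aba$ picks plurality alone, or the least number of voters for which \perfpos{} is hard.

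\begin{thebibliography}{10}\small

\bibitem[Berker et~al.(2025)]{BACS}
R.~E. Berker, B.~Armstrong, V.~Conitzer, and N.~B. Shah.
Designing rules to pick a rule: Aggregation by consistency.
arXiv:2508.17177, 2025. Presented at ICLR 2026.

\bibitem[Caragiannis et~al.(2019)]{Caragiannis}
I.~Caragiannis, X.~Chatzigeorgiou, G.~A. Krimpas, and A.~A. Voudouris.
Optimizing positional scoring rules for rank aggregation.
\emph{Artificial Intelligence}, 267:58--77, 2019. arXiv:1609.07460.

\bibitem[Cram\'er(1938)]{Cramer}
H.~Cram\'er. Sur un nouveau th\'eor\`eme-limite de la th\'eorie des probabilit\'es.
\emph{Actualit\'es Scientifiques et Industrielles}, 736:5--23, 1938.

\bibitem[Dembo and Zeitouni(1998)]{DZ}
A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}. Springer, 2nd edition, 1998.

\bibitem[Feller(1968)]{Feller}
W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, volume~I. Wiley, 3rd edition, 1968.

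\bibitem[Garey and Johnson(1979)]{GJ}
M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}. W.~H. Freeman, 1979.

\bibitem[Garg et~al.(2019)]{Garg}
N.~Garg, L.~Gelauff, S.~Sakshuwong, and A.~Goel.
Who is in your top three? Optimizing learning in elections with many candidates.
arXiv:1906.08160, 2019.

\bibitem[Khachiyan(1979)]{Khachiyan}
L.~G. Khachiyan. A polynomial algorithm in linear programming.
\emph{Soviet Mathematics Doklady}, 20:191--194, 1979.

\bibitem[McGarvey(1953)]{McGarvey}
D.~C. McGarvey. A theorem on the construction of voting paradoxes.
\emph{Econometrica}, 21(4):608--610, 1953.

\bibitem[Opatrny(1979)]{Opatrny}
J.~Opatrny. Total ordering problem. \emph{SIAM Journal on Computing}, 8(1):111--114, 1979.

\end{thebibliography}

\appendix
\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:axioms}}\label{app:axioms}

The theorem is the conjunction of the four propositions below.

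\begin{prop}\label{prop:rev}
$\aba$ is reversal symmetric.
\end{prop}

\begin{proof}
Reversing both a vote and the scoring rule changes an alternative's points from $s_j$ to $1-s_j$. On each side of any split, this negates all margins and so reverses the output. Reversing both outputs preserves $KT$. Hence $\rev(f_s)$ has the same expected disagreement on $\rev(\prof)$ as $f_s$ has on $\prof$, and the minimizers correspond.
\end{proof}

The next two propositions share some notation. Fix a profile $\prof$, a rule $f_s$, and distinct alternatives $a,b$. Partition the voter set $I$ of $\prof_1$ into $I_a$, $I_b$, and $I_0$, according to whether the top alternative is $a$, $b$, or neither. Put $\alpha=|I_a|$ and $\beta=|I_b|$; these are $m!$ times the plurality scores of $a$ and $b$ in $\prof$. Let $x_i$ and $y_i$ be the margins of $a$ over $b$ in vote $i\in I$ under $f_p$ and $f_s$, respectively. Thus $x_i$ equals $1,-1,0$ on $I_a,I_b,I_0$.

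Across the shuffled copies of one vote, the top alternative averages $1$ point and every other alternative averages $(s_2+\dots+s_m)/(m-1)$ points. The difference $\lambda$ of these averages is positive because $s_m=0$, and
\begin{equation}\label{eq:sums}
\sum_{i\in I_a}y_i=\lambda\alpha,\qquad
\sum_{i\in I_b}y_i=-\lambda\beta,\qquad
\sum_{i\in I_0}y_i=0 .
\end{equation}

\begin{prop}\label{prop:welfare}
For $m\ge3$, no welfare-maximizing RPR is plurality-shuffling consistent.
\end{prop}

\begin{proof}
By \eqref{eq:sums}, the margin of $a$ over $b$ in $\prof_k$ is $k\lambda(\alpha-\beta)$, whose sign does not depend on $s$. So $f_p(\prof_k)=f_v(\prof_k)$ for every $\prof$ and $k$, and a welfare-maximizing RPR returns both members of $\{f_p,f_v\}$.
\end{proof}

\begin{prop}\label{prop:psc}
$\aba$ is plurality-shuffling consistent.
\end{prop}

\begin{proof}
For $m=2$ the only scoring rule is $f_p$, so let $m\ge3$. Suppose that $f_p(\prof)$ has no ties, and name the pair $a,b$ so that $\alpha>\beta$. Let $\PP$ be the uniform distribution on splits of $\prof_k$, and let $n_i$ count the copies of voter $i\in I$ on side~1. The margins of $a$ over $b$ on that side under $f_p$ and $f_s$ are
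\[
X=\sum_{i\in I}n_ix_i\qquad\text{and}\qquad Y=\sum_{i\in I}n_iy_i .
\]
Under $f_s$, the margins on the two sides have the same distribution and a positive sum, so at most one of them is nonpositive. The pair contributes $1$ to $KT$ if one margin is negative, $\frac12$ if one is zero, and $0$ otherwise. Its expected contribution is therefore
\begin{equation}\label{eq:loss}
e_k(s)=\PP[Y<0]+\PP[Y\le0],\qquad\text{and likewise}\qquad e_k(p)=\PP[X<0]+\PP[X\le0].
\end{equation}

\begin{lemma}\label{lem:pair}
Let $s\ne p$. If $\beta=0$, then $e_k(s)\ge e_k(p)$ for all $k$. If $\beta>0$, then $e_k(s)>e_k(p)$ for all sufficiently large $k$.
\end{lemma}

The plurality scores in $\prof$ are distinct and $m\ge3$, so some pair has $\beta>0$. Summing the lemma over all pairs shows that, for large $k$, the rule $f_s$ has strictly greater expected disagreement than $f_p$. Since $F$ is finite, the proposition follows.
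\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
\textbf{Case 1: $\beta=0$.}
Here $X$ counts the copies of voters in $I_a$ on side~1, so $e_k(p)=\PP[X=0]$. Given $X=0$, only copies of voters in $I_0$ contribute to $Y$. Switching the side of every such copy negates $Y$, by \eqref{eq:sums}. Hence $\PP[Y<0\mid X=0]+\PP[Y\le0\mid X=0]=1$, and \eqref{eq:loss} gives $e_k(s)\ge\PP[X=0]$.

\medskip\noindent\textbf{Case 2: $\beta>0$.}
Put $\rho=\alpha/\beta>1$. Let $\QQ$ be the distribution on splits that independently sends each copy of voter $i$ to side~1 with probability $\theta_i=1/(1+\rho^{x_i})$. The odds $\theta_i/(1-\theta_i)$ equal $\rho^{-x_i}$, so the $\QQ$-probability of a split $\omega$ is proportional to $\rho^{-X(\omega)}$. As $\PP$ is uniform, there is $c_k>0$ such that
\[
\PP(\omega)=c_k\,\rho^{X(\omega)}\,\QQ(\omega)\qquad\text{for every split }\omega .
\]
Summing over splits gives
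\begin{equation}\label{eq:compare}
\PP[X\le0]\le c_k
\qquad\text{and}\qquad
\PP[Y<0]\ge c_k\,\rho^{\sqrt k}\;\QQ\big[X>\sqrt k,\ Y<0\big].
\end{equation}

We claim that the last probability stays bounded away from $0$ as $k\to\infty$. On $I_a,I_b,I_0$ the value of $\theta_i$ is $\frac{\beta}{\alpha+\beta},\frac{\alpha}{\alpha+\beta},\frac12$. Hence $\sum_i\theta_ix_i=0$ and, by \eqref{eq:sums}, $\sum_i\theta_iy_i=0$. Setting $W_i=(n_i-k\theta_i)/\sqrt k$, we get $X=\sqrt k\,(x\cdot W)$ and $Y=\sqrt k\,(y\cdot W)$. The event in question is thus that $W$ lies in the open set
\[
U=\{w\in\mathbb{R}^I:\ x\cdot w>1,\ y\cdot w<0\},
\]
which does not depend on $k$. Some vote in $I_a$ ranks $b$ last and has $(x_i,y_i)=(1,1)$. Another ranks $b$ second and has $(x_i,y_i)=(1,1-s_2)$, where $s_2>0$ because $s\ne p$. So $x$ and $y$ are linearly independent. It follows that $U$ is nonempty, and so contains a product of nonempty open intervals. Under $\QQ$ the $n_i$ are independent binomials, so by de~Moivre--Laplace the probability that $W$ lies in this product has a positive limit. This proves the claim.

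Since $\rho^{\sqrt k}\to\infty$, \eqref{eq:loss} and \eqref{eq:compare} give $e_k(s)\ge2\PP[Y<0]>2c_k\ge2\PP[X\le0]\ge e_k(p)$ for large $k$.
\end{proof}

\begin{prop}\label{prop:union}
For $m\ge3$, no anonymous RPR is reversal symmetric, plurality-shuffling consistent, and union consistent.
\end{prop}

\begin{proof}
Suppose $Z$ is such an RPR, and let $F=\{f_p,f_v\}$. Take profiles $\prof$ and $\prof'$ with plurality scores $(1,2,\dots,m)$ and $(m,\dots,2,1)$. For large $k$ we have $Z(F,\prof_k)=Z(F,\prof'_k)=\{f_p\}$, and hence $Z(F,\prof_k+\prof'_k)=\{f_p\}$. This union contains all rankings equally often, so it is its own reverse up to renaming voters. Anonymity and reversal symmetry now give $\{f_p\}=\{f_v\}$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:np}}\label{app:np}

For membership in NP, take the common strict ranking as the certificate. To verify it, maximize $\varepsilon$ subject to $1=s_1\ge\dots\ge s_m=0$ and to each alternative having margin at least $\varepsilon$ over its successor on both sides. This is a linear program, and the certificate is valid exactly when the optimum is positive.

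\begin{prop}
\perfpos{} is NP-hard.
\end{prop}

\begin{proof}
Let $\phi$ be a 3CNF formula with $r$ variables, and number its variables and clauses together as $t=1,\dots,h$. By repeating a clause, we may assume $h\ge2r+1$. Create a pair of alternatives $a_t,b_t$ for each $t$, so that $m=2h$. Call positions $2u-1$ and $2u$ \emph{slot $u$}, and write $\delta_u=s_{2u-1}-s_{2u}$. Label $2r+1$ distinct slots by the $2r$ literals and a symbol $*$. For each $t$, define two linear forms:
\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
$t$ & $L^1_t$ & $L^2_t$\\
\midrule
variable $z$ & $\delta_z-\delta_*$ & $\delta_*-\delta_{\neg z}$\\
clause $\ell_1\vee\ell_2\vee\ell_3$ & $\delta_{\ell_1}+\delta_{\ell_2}+\delta_{\ell_3}-3\delta_*$ & $6\delta_*$\\
\bottomrule
\end{tabular}
\end{center}
Regard each form in the first row as a sum of two terms $\pm\delta_u$, and each form in the second row as a sum of six. Side $j\in\{1,2\}$ has the following voters.
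\begin{itemize}
\item \emph{Gadget voters.} For each $t$ and each term $\pm\delta_u$ of $L^j_t$, take any vote in which every pair fills a slot and pair $t$ fills slot $u$, with $a_t$ above $b_t$ exactly when the sign is $+$. Add this vote, together with the vote obtained from it by swapping $a_{t'}$ and $b_{t'}$ for all $t'\ne t$.
\item \emph{Background voters.} Add $50h^2$ copies each of $a_1\succ b_1\succ\dots\succ a_h\succ b_h$ and $b_1\succ a_1\succ\dots\succ b_h\succ a_h$.
\end{itemize}
The two sides have the same number of gadget voters, at most $12h$ each. So this is a \perfpos{} instance, and it is built in polynomial time. The two votes for a term $\pm\delta_u$ of $L^j_t$ contribute $\pm2\delta_u$ to the margin of $a_t$ over $b_t$, and they cancel within every other pair. The background votes cancel within every pair. Hence, for every scoring vector,
\begin{equation}\label{eq:margin}
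\text{the margin of $a_t$ over $b_t$ on side $j$ is $2L^j_t$.}
\end{equation}
We show that $\phi$ is satisfiable if and only if some rule in $F_S$ has zero disagreement.

\medskip\noindent$(\Leftarrow)$
If $f_s$ has zero disagreement, then $L^1_tL^2_t>0$ for all $t$ by \eqref{eq:margin}. Declare a literal $\ell$ true when $\delta_\ell>\delta_*$. For a variable $z$, the inequality puts $\delta_*$ strictly between $\delta_z$ and $\delta_{\neg z}$, so exactly one of $z$ and $\neg z$ is true. For a clause, $L^2_t\ge0$ forces $L^1_t>0$, so one of its literals is true.

\medskip\noindent$(\Rightarrow)$
Given a satisfying assignment, set $\delta_\ell=4$ for true literals and $\delta_\ell=0$ for false ones. Set every other difference $s_i-s_{i+1}$, including $\delta_*$, equal to $1$, and put $s_m=0$. Then $0<s_1<8h$. For a variable, $(L^1_t,L^2_t)$ is $(3,1)$ or $(-1,-3)$. For a clause, $L^1_t\ge1$ and $L^2_t=6$. By \eqref{eq:margin}, the two sides order $a_t$ and $b_t$ strictly and in the same way.

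If $t<t'$, every background voter gives each member of pair $t$ at least one point more than each member of pair $t'$. On either side, the margin of the former over the latter is therefore at least
\[
100h^2-12h\cdot8h>0 .
\]
So the two sides produce the same strict ranking. Dividing $s$ by $s_1$ gives a rule in $F_S$ with zero disagreement.
\end{proof}

\end{document}
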